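\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The sign theorem without eigenvarieties]{The sign of polarized
automorphic Galois representations, without eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The sign}\label{sign}

Consider a group $G$ with an involutive automorphism $g\mapsto g^c$, and a
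character $\chi:G\to\Qpb^*$ invariant under $c$. Given
$\rho:G\to\GL_n(\Qpb)$, put $\rho^\bot(g)={}^t\rho(g^c)^{-1}$. We are
interested in the semisimple $\rho$ for which
\begin{equation}\label{dual}
\rho^\bot=A\rho A^{-1}\chi\quad\text{for some }A\in\GL_n(\Qpb).
\end{equation}
When $\rho$ is irreducible, Schur's lemma determines $A$ up to a scalar and
forces ${}^tA=\pm A$. The factor $\pm1$ is the \emph{sign} of $\rho$. An
invertible antisymmetric matrix has even size, so the sign $-1$ can only occur
in even dimension.

\subsection{The context: polarized automorphic representations}\label{context}

Let $K$ be an imaginary CM field with maximal totally real subfield $F$. A
complex conjugation $c\in G_F$ acts on $G_K$ by $g^c=cgc$. Fix a prime $p$ and
an isomorphism $\iota:\Qpb\simeq\C$, by which we identify these two fields.

By a \emph{polarized representation of rank $n$} we shall mean a regular
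algebraic cuspidal automorphic representation $\Pi$ of $\GL_n(\A_K)$ with
$\Pi^\vee\simeq\Pi\circ c$. Its \emph{weight} is the family of integers
$a=(a_{\sigma,1}\geq\dots\geq a_{\sigma,n})_{\sigma:K\to\C}$ such that
$\Pi_\infty^\vee$ has the infinitesimal character of the algebraic
representation of highest weight $a$. One has
$a_{\sigma c,i}=-a_{\sigma,n+1-i}$. The following existence theorem is the
work of many people; see \cite{Sh} and \cite[Theorem 3.2.3]{CH}, and
\S\ref{notations} for the normalizations.

\begin{theorem}\label{galois}
To such a $\Pi$ is attached a continuous semisimple representation
$\rho_\Pi:G_K\to\GL_n(\Qpb)$ with the following properties. For a finite place
$u$ where $\Pi_u$ is unramified, let $P_u$ be the characteristic polynomial of
Frobenius on $L(\Pi_u|\det|^{(1-n)/2})$.
\begin{itemize}
\item[(a)] If $u\nmid p$ and $\Pi_u$ is unramified, then $\rho_\Pi$ is
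unramified at $u$ and $\rho_\Pi(\Frob_u)$ has characteristic polynomial $P_u$.
\item[(b)] At the places above $p$, $\rho_\Pi$ is de Rham. Its Hodge--Tate
weights at $\sigma:K\to\Qpb$ are the $a_{\sigma,i}+n-i$, for $1\leq i\leq n$.
\item[(c)] If $u\mid p$ and $\Pi_u$ is unramified, then $\rho_\Pi$ is
crystalline at $u$, and its crystalline Frobenius has characteristic polynomial
$P_u$.
\end{itemize}
\end{theorem}

By (a), $\rho_\Pi$ satisfies \eqref{dual} with $\chi=\omega^{n-1}$, where
$\omega$ denotes the cyclotomic character. By (b), each of its irreducible
factors has multiplicity one.

\subsection{The result}

We give a short proof of the theorem of Bella\"iche and Chenevier
\cite[Theorem 1.2]{BC}.

\begin{theorem}\label{main}
Let $\Pi$ be a polarized representation of rank $n$. For all $p$ and $\iota$,
the irreducible factors of $\rho_\Pi$ which satisfy \eqref{dual} with
$\chi=\omega^{n-1}$ have sign $+1$.
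\end{theorem}

Each member $\rho_{\Pi,\lambda}$ of the compatible system of \cite{BC} becomes
$\rho_\Pi$ after extension of scalars, for a suitable $(p,\iota)$, so this is
their statement in full. In particular $p=2$ is allowed, and $\rho_\Pi$ is not
assumed to be irreducible.

\subsection{Historical remarks}

Special cases of Theorem~\ref{main} were obtained by Clozel, Harris and Taylor
\cite{CHT}, as a by-product of the Taylor--Wiles method, and by Chenevier and
Clozel \cite{CC}. The only earlier proof of the general case known to us is
that of \cite{BC}. Its central idea, which we keep, is to add a character so as
to reach an odd dimension, and then to approximate by irreducible
representations. We also borrow from \cite{BC} the device of approximating a
second time to reach all weights. The deep results that we quote, namely
Theorem~\ref{galois}, cyclic base change, and Theorem~\ref{transfer} below, are
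all quoted in \cite{BC} as well.

The simplification concerns everything else. In \cite{BC} the approximation
takes place on an eigenvariety carrying a pseudocharacter. Irreducibility comes
from a well-chosen refinement, under a hypothesis of general position on slopes
and weights, which is later removed by an induction on $n$. The sign is
specialized by lifting idempotents in an algebra with involution. None of these
steps appears below. They are replaced by an explicit congruence, a
divisibility argument and a Pfaffian.

The congruence is not new in substance. Congruences to forms that are
supercuspidal at $p$ are due to Scholze \cite[\S7]{Sc} for quaternion algebras,
to Emerton and Pa\v{s}k\=unas \cite{EP} for definite unitary groups, and to
Fintzen and Shin \cite{FS} for more general groups (see also the appendix to
\cite{FS} by Beuzart-Plessis). Lemmas~\ref{cusp} and~\ref{dense} are a version
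of their argument, using characters familiar from \cite{Ca}; we prove them
directly, without the theory of types. That the sign $+1$ survives $p$-adic
limits was shown by Berger and Weiss \cite{BW}, by invariant theory and
Lafforgue's pseudocharacters, in order to deduce from Theorem~\ref{main} its
analogue in some irregular weights. Proposition~\ref{pfaffian} is an elementary
substitute for that theory. We have not seen these congruences applied to the
sign before.

\subsection{Idea of the proof}

The polynomial $\det(1-tXY)$ is a square when $X$ and $Y$ are antisymmetric.
This classical fact gives polynomial identities between the traces of a
representation of sign $+1$, and one of them fails as soon as there is a factor
of sign $-1$ and multiplicity one. Such identities pass through congruences.

Now any automorphic form on a definite unitary group $\U(m)$ is congruent,
modulo any power of $p$, to a sum of forms that are supercuspidal at a place
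above $p$ and have a weight of our choice. The Galois representation of such a
form has a single Frobenius slope at that place. If we choose the sum of the
Hodge--Tate weights to be prime to $m$, it is therefore irreducible. For $m$
odd it has sign $+1$, so the identities hold for all forms on $\U(m)$.
Endoscopic transfer brings the even case back to this one.

\subsection{Notations and conventions}\label{notations}

We write $G_E$ for the absolute Galois group of a field $E$, and $\Frob_u$ for
a geometric Frobenius element. The local Langlands correspondence $L$ is
normalized as in \cite{HT}. A finite place $u$ of $K$ is \emph{split} if
$u\neq u^c$.

The Hodge--Tate weight of $\omega$ is $-1$. If $E/\Q_p$ is finite and $V$ is a
de Rham representation of $G_E$ over $\Qpb$, we let $h(V)\in\Z$ be the sum of
its Hodge--Tate weights over all embeddings $E\to\Qpb$. Restriction to a finite
extension $E'/E$ multiplies $h$ by $[E':E]$. If $V$ is crystalline, its
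\emph{crystalline Frobenius} is the linear endomorphism $\varphi^f$ of
$D_{\rm crys}(V)$, where $f$ is the residue degree of $E$. Weak admissibility
gives
\begin{equation}\label{wa}
h(V)=\val_E(\det\varphi^f),
\end{equation}
where $\val_E(p)$ is the ramification index of $E/\Q_p$.

\section{Sorites on signs and supercuspidal representations}

\subsection{Good representations and trace identities}

Let $G$, $c$ and $\chi$ be as in \S\ref{sign}. Following \cite{BC}, we call a
semisimple representation satisfying \eqref{dual} \emph{good} if it has no
irreducible factor of multiplicity one which satisfies \eqref{dual} with sign
$-1$. A \emph{trace polynomial} is a function of the form
$$\Phi(\rho)=P(\tr\rho(g_1),\dots,\tr\rho(g_s)),$$
with $g_1,\dots,g_s\in G$ and $P\in\Qpb[X_1,\dots,X_s]$ fixed.

\begin{prop}\label{pfaffian}
Let $r$ be semisimple of dimension $m$, satisfying \eqref{dual}, and not good.
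There is a trace polynomial $\Phi$ with $\Phi(r)\neq0$ which vanishes on every
irreducible representation of dimension $m$ satisfying \eqref{dual} with sign
$+1$.
\end{prop}

\begin{proof}
Extend $g^*=\chi(g)^{-1}(g^c)^{-1}$ linearly to an anti-involution of
$R=\Qpb[G]$. If $\rho$ and $A$ satisfy \eqref{dual}, then
\begin{equation}\label{adjoint}
\rho(x^*)={}^t(A\rho(x)A^{-1})\qquad(x\in R).
\end{equation}
When ${}^tA=\pm A$, this says that $\rho(x^*)$ is the adjoint of $\rho(x)$ for
the bilinear form with matrix $A$.

Write $r=r_1\oplus r'$, where $r_1$ is irreducible of sign $-1$ and does not
occur in $r'$. Then $r'$ satisfies \eqref{dual} too. Let $B$ be the alternating
form on the space of $r_1$, choose $e_1,e_2$ with $B(e_1,e_2)=1$, and put
$N_i=B(e_i,\cdot)\,e_i$. The adjoint of $N_i$ is $-N_i$, and $N_1N_2$ has rank
one and trace $-1$. By Jacobson's density theorem there are $x_1,x_2\in R$ with
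$r_1(x_i)=N_i$ and $r'(x_i)=0$. By \eqref{adjoint} these equalities persist if
$x_i$ is replaced by $(x_i-x_i^*)/2$, so we may assume $x_i^*=-x_i$.

Let $\Phi(\rho)$ be the coefficient of $t^m$ in the formal power series
$$\det(1-t\rho(x_1x_2))^{1/2}
=\exp\Big(-\sum_{j\geq1}\tr\rho\big((x_1x_2)^j\big)\frac{t^j}{2j}\Big).$$
The right-hand side shows that $\Phi$ is a trace polynomial. For $\rho=r$ the
series is $(1+t)^{1/2}$, so $\Phi(r)=\binom{1/2}{m}\neq0$. If $\rho$ has
dimension $m$ and sign $+1$, then in an orthonormal basis $X=\rho(x_1)$ and
$Y=\rho(x_2)$ are antisymmetric, and
$$\det(1-tXY)=\det\begin{pmatrix}tX&1\\-1&-Y\end{pmatrix}$$
is the square of a Pfaffian. The series is then a polynomial of degree at most
$m/2$, and $\Phi(\rho)=0$.
\end{proof}

\subsection{Cyclic base change}

Let $\Pi$ be polarized, let $F'/F$ be a totally real cyclic extension of prime
degree, and put $K'=KF'$. Suppose that $\Pi\not\simeq\Pi\otimes\eta$ for all
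nontrivial characters $\eta$ of $\Gal(K'/K)$. By
\cite[Ch.~3, Theorems 4.2 and 5.1]{AC} and \cite[Lemma VII.2.6]{HT}, there is
then a cuspidal representation $\Pi'$ of $\GL_n(\A_{K'})$ whose local
parameters are the restrictions of those of $\Pi$. It is polarized, its weight
at $\sigma$ is that of $\Pi$ at $\sigma|K$, and $\rho_{\Pi'}=\rho_\Pi|G_{K'}$.

\begin{lemma}\label{bc}
Let $\ell$ be a prime and $S$ a finite set of finite places of $F$. For
$v\in S$, let $E_v/F_v$ be Galois of degree $1$ or $\ell$. We can choose $F'/F$
as above, of degree $\ell$, with completion $E_v$ above each $v\in S$, and such
that $\rho_\Pi(G_{K'})=\rho_\Pi(G_K)$.
\end{lemma}

\begin{proof}
Choose a place $v_0\notin S$ of $F$, prime to $p$ and of norm $1$ modulo
$\ell$, above which $K/F$ and $\Pi$ are unramified. The Grunwald--Wang theorem
\cite[Ch.~X]{AT}, which has no exceptional case in prime degree, gives a cyclic
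$F'/F$ of degree $\ell$ that is split at infinity, totally ramified at $v_0$,
and has the required completions. An inertia group of $K$ above $v_0$ maps onto
$\Gal(K'/K)$ and is killed by $\rho_\Pi$, which gives the equality of images.
Likewise each $\eta\neq1$ is ramified above $v_0$ while $\Pi$ is not, so
$\Pi\not\simeq\Pi\otimes\eta$.
\end{proof}

\subsection{An irreducibility criterion}

\begin{lemma}\label{irred}
Let $\Pi$ be polarized of rank $m$ and let $w\mid p$ be a split place. If
$\Pi_w$ is supercuspidal and $h(\rho_\Pi|G_{K_w})$ is prime to $m$, then
$\rho_\Pi|G_{K_w}$ is irreducible.
\end{lemma}

\begin{proof}
The parameter $L(\Pi_w)$ is an irreducible representation of the Weil group,
hence an unramified twist of a representation with finite image. So it becomes
unramified and scalar over some finite Galois extension $E/K_w$. This extension
is solvable, and $K_w$ is a completion of $F$. Repeated use of Lemma~\ref{bc}
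therefore gives a cuspidal base change of $\Pi$ to a CM field having completion
$E$ at a place above $w$. By Theorem~\ref{galois}(c), $\rho_\Pi|G_E$ is
crystalline and its crystalline Frobenius has a single eigenvalue $\alpha$.

Let $V$ be a subrepresentation of $\rho_\Pi|G_{K_w}$. Applying \eqref{wa} to
$V|G_E$, we get
$$[E:K_w]\,h(V)=\val_E(\alpha)\dim V.$$
The same holds for the whole representation, so
$m\,h(V)=h(\rho_\Pi|G_{K_w})\dim V$. Hence $m$ divides $\dim V$.
\end{proof}

Full local-global compatibility at $p$ would make the hypothesis on $h$
superfluous. We avoid it on purpose, since its usual proof goes through
potential automorphy theorems that rely on Theorem~\ref{main}.

\subsection{A supercuspidality criterion}\label{types}

Let $E/\Q_p$ be finite, with ring of integers $\OO$, and let $m\geq2$. Choose
$\beta\in M_m(\OO)$ whose characteristic polynomial is irreducible over the
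residue field, and a surjective $\Z_p$-linear map $\delta:\OO\to\Z_p$. For
$k\geq1$ we have a group homomorphism
$$\theta_k:1+p^kM_m(\OO)\to\Z/p^k\Z,\qquad 1+p^kX\mapsto\delta(\tr\beta X).$$

\begin{lemma}\label{cusp}
Let $\eta$ be any nontrivial character of $\Z/p^k\Z$. An irreducible smooth
representation $\tau$ of $\GL_m(E)$ is supercuspidal if it contains a vector
$x\neq0$ on which $1+p^kM_m(\OO)$ acts by $\eta\circ\theta_k$.
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of the stabilizer of a subspace
$0\neq V\subsetneq E^m$. In a basis of $\OO^m$ extending one of $V\cap\OO^m$,
the group $N$ consists of the block matrices
$\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$. The reduction of
$\beta$ preserves no proper nonzero subspace, so the lower left block $\beta'$
of $\beta$ has a unit entry. Thus $\tr\beta'Z$ takes every value in $\OO$ as
$Z$ runs over the integral matrices, and $\theta_k$ maps
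$N\cap(1+p^kM_m(\OO))$ onto $\Z/p^k\Z$. Some element of $N$ therefore
multiplies $x$ by a scalar different from $1$, and $x$ has image zero in the
Jacquet module $\tau_N$.

Applying this to $g^{-1}Ng$, we see that $gx$ has image zero in $\tau_N$ for
every $g\in\GL_m(E)$. These vectors span $\tau$. So the Jacquet module of
$\tau$ vanishes for every maximal parabolic subgroup.
\end{proof}

\section{Proof of the main theorem}

\subsection{The even case under special hypotheses}

\subsubsection{The hypotheses}

\begin{itemize}
\item[(H1a)] The extension $K/F$ is unramified at every finite place and split
above $p$, and $[F:\Q]$ is even.\footnote{In \cite{BC} the primes that are
small relative to $n$ are also required to split. One may add this condition at
no cost, by enlarging the set $S$ in \S\ref{removal}.}
\item[(H1b)] $\Pi$ is unramified at the finite places that are not split.
\item[(H2)] The weight of $\Pi$ lies on no wall:
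$a_{\sigma,1}>\dots>a_{\sigma,n}$ for all $\sigma$.
\end{itemize}

\begin{theorem}\label{special}
Theorem~\ref{main} is true if $n$ is even and {\rm(H1a)}, {\rm(H1b)} and
{\rm(H2)} hold.
\end{theorem}

We assume (H1a) until \S\ref{removal}.

\subsubsection{Base change, descent and transfer}

Let $m\geq2$, and let $\U(m)$ be the unitary group over $F$ of the form
$\sum z_iz_i^c$ on $K^m$. It is compact at infinity and, by (H1a), unramified
at all finite places. A split place $u$ above $v$ identifies $\U(m)(F_v)$ with
$\GL_m(K_u)$. We write $\pi_u$ for the corresponding component of an
automorphic representation $\pi$ of $\U(m)$. \emph{All our automorphic
representations of $\U(m)$ are required to have nonzero vectors fixed by a
hyperspecial subgroup at each inert place.}

Choose one place of $K$ above each $p$-adic place of $F$. Let $S_p$ be the set
of these places, and $\Sigma$ the set of embeddings $K\to\Qpb=\C$ inducing
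them. A weight $a$ is freely determined by its components at $\sigma\in\Sigma$.
Let $W_a$ be the tensor product over $\sigma\in\Sigma$ of the representations
of $\GL_m$ of highest weights $a_\sigma$. Through the embeddings $\sigma$, it
is a representation both of $\U(m)(F\otimes\mathbb R)$ and of
$$\GG=\U(m)(F\otimes\Q_p)=\prod_{w\in S_p}\GL_m(K_w).$$
Every $\pi$ has $\pi_\infty\simeq W_a^\vee$ for some $a$, called its weight.

\begin{theorem}[Labesse; Clozel, Harris and Labesse]\label{transfer}\
\begin{itemize}
\item[(i)] Let $\pi$ be an automorphic representation of $\U(m)$ that is
supercuspidal at some split place. There is a polarized $\Pi$ of rank $m$ and
of the same weight, satisfying {\rm(H1b)}, with $\Pi_u\simeq\pi_u$ for all
split $u$.
\item[(ii)] If $\Pi$ is polarized of rank $n$ and satisfies {\rm(H1b)}, there
is an automorphic representation $\pi$ of $\U(n)$ with $\pi_u\simeq\Pi_u$ for
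all split $u$.
\item[(iii)] Suppose moreover that $n$ is even and that $\Pi$ satisfies
{\rm(H2)}. There are Hecke characters $\mu,\nu$ of $K$, with
$\mu\mu^c=\nu\nu^c=1$ and with $\mu|\cdot|^{-1/2}$ and $\nu$ algebraic, and an
automorphic representation $\pi$ of $\U(n+1)$, such that
$L(\pi_u)=L(\Pi_u\mu_u)\oplus L(\nu_u)$ for all split $u$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are \cite[Corollaire 5.3 and Th\'eor\`eme 5.4]{La}. In (i)
the base change is a priori an isobaric sum of discrete representations, and
its supercuspidal component forces it to be cuspidal. Part (iii) is the
endoscopic transfer of \cite{CHL}, in the form quoted in \cite[\S3.1.3]{BC}.
These are results of the trace formula, and involve no Galois representation.

If $u$ is split and $\pi_u$ is unramified, let $t_u(\pi)$ be the trace of
Frobenius on $L(\pi_u|\det|^{(1-m)/2})$. It is the eigenvalue, on the spherical
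vector, of the Hecke operator $T_u$ given by the double coset of
$\mathrm{diag}(\varpi_u,1,\dots,1)$. Let $r:G_K\to\GL_m(\Qpb)$ be continuous,
semisimple and almost everywhere unramified. We say that $r$ \emph{occurs in
$\U(m)$} if it satisfies \eqref{dual} with $\chi=\omega^{m-1}$ and if, for some
$\pi$, we have $\tr r(\Frob_u)=t_u(\pi)$ for almost all split $u$.

\subsubsection{Approximation by supercuspidal forms}

Let $U^p=\prod_{v\nmid p\infty}U_v$ be a compact open subgroup of
$\U(m)(\A_{F,f}^p)$, hyperspecial at the inert places, and put
$$\Omega=\U(m)(F)\backslash\U(m)(\A_{F,f})/U^p.$$
This is a compact space with a right action of $\GG$. A compact open subgroup
of $\GG$ has finitely many orbits on it. The stabilizers are finite, since
$\U(m)(F)$ is discrete in $\U(m)(\A_{F,f})$. Hence the torsion-free groups
$$J_k=\prod_{w\in S_p}\big(1+p^kM_m(\OO_{K_w})\big),\qquad k\geq2,$$
act freely on $\Omega$.

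Let $\mathcal C$ be the space of continuous functions $\Omega\to\Qpb$, with the
supremum norm. We use $T_u$ only for the split $u\nmid p$ at which the level is
$\GL_m(\OO_{K_u})$; this excludes finitely many split places. It acts on
$\mathcal C$ as a finite sum of translations, so with norm at most $1$.

Let $\GG$ act on the functions $f:\Omega\to W_a$ by $(gf)(z)=g\cdot f(zg)$, and
let $M_a$ be the space of smooth vectors. The usual description of automorphic
forms on a group that is compact at infinity (\cite{Gr}, \cite[\S3.3]{CHT}),
which attaches to $f$ the function $g\mapsto g_\infty^{-1}g_pf(g_f)$, gives
\begin{equation}\label{decomp}
M_a\simeq\bigoplus_\pi\pi_f^{U^p}.
\end{equation}
Here $\pi$ runs, with multiplicities, over the automorphic representations of
weight $a$, and the isomorphism respects $\GG$ and the $T_u$. For any linear
form $\Lambda$ on $W_a$, the map $f\mapsto\Lambda\circ f$ from $M_a$ to
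$\mathcal C$ commutes with the $T_u$.

Fix $w\in S_p$. Let $M_a^{\rm sc}$ be the sum of the terms of \eqref{decomp}
for which $\pi_w$ is supercuspidal.

\begin{lemma}\label{dense}
For every weight $a$ and every $\Lambda\neq0$, the functions $\Lambda\circ f$
with $f\in M_a^{\rm sc}$ are dense in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $\phi\in\mathcal C$, and fix $e\in W_a$ with $\Lambda(e)=1$. For $k\geq2$,
view the homomorphism $\theta_k$ of \S\ref{types} as defined on $J_k$ through
its factor at $w$, and choose representatives $z_i$ of $\Omega/J_k$. As the
action is free, each character $\eta$ of $\Z/p^k\Z$ gives a well-defined
function
$$f_\eta(z_ij)=\phi(z_i)\,\eta(\theta_k(j))\,j^{-1}e\qquad(j\in J_k).$$
We have $jf_\eta=\eta(\theta_k(j))f_\eta$ for $j\in J_k$. So $f_\eta\in M_a$,
and its components in \eqref{decomp} transform by the same character. By
Lemma~\ref{cusp}, $f=-\sum_{\eta\neq1}f_\eta$ lies in $M_a^{\rm sc}$. Now
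$$\Lambda(f(z_ij))=\phi(z_i)\cdot
\Big(-\sum_{\eta\neq1}\eta(\theta_k(j))\Big)\cdot\Lambda(j^{-1}e).$$
The middle factor is $1-p^k$ if $\theta_k(j)=0$, and $1$ otherwise. As
$k\to\infty$, the last factor tends to $1$ and $\phi(z_i)-\phi(z_ij)$ tends to
$0$, both uniformly, by compactness of $\Omega$. Thus $\Lambda\circ f$ tends to
$\phi$.
\end{proof}

\subsubsection{Passage to the limit}

Call a polarized representation $\Pi'$ \emph{special} if it satisfies (H1b) and
(H2) and if $\rho_{\Pi'}$ is irreducible.

\begin{prop}\label{limit}
Suppose that $\rho_{\Pi'}$ has sign $+1$ for every special $\Pi'$ of rank $m$,
as is automatic when $m$ is odd. Then every $r$ occurring in $\U(m)$ is good.
\end{prop}

\begin{proof}
Suppose that $r$ is not good, and let
$\Phi(\rho)=P(\tr\rho(g_1),\dots,\tr\rho(g_s))$ be given by
Proposition~\ref{pfaffian}. We scale $P$ so that its coefficients are integral.
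Take $\pi$ associated with $r$, and $U^p$ with $\pi_f^{U^p}\neq0$. Composing a
nonzero vector of $\pi_f^{U^p}$ with a suitable linear form, we obtain
$\phi\in\mathcal C$ of norm $1$ such that $T_u\phi=\tr r(\Frob_u)\phi$ for
almost all split $u$.

Choose a weight $a$ lying on no wall and such that
$$\sum_{\sigma:K_w\to\Qpb}\ \sum_{i=1}^m(a_{\sigma,i}+m-i)\equiv1\pmod m.$$
It suffices to start with any weight off the walls and to increase one
$a_{\sigma,1}$. By Theorem~\ref{transfer}(i), each representation contributing
to $M_a^{\rm sc}$ has a polarized base change satisfying (H1b) and (H2). By
Theorem~\ref{galois}(b) and Lemma~\ref{irred}, this base change is special.

Let $\varepsilon>0$. Lemma~\ref{dense} now gives finitely many special $\Pi_b$
of rank $m$ and functions $\phi_b\in\mathcal C$ such that
$$\Big\|\phi-\sum_b\phi_b\Big\|\leq\varepsilon
\qquad\text{and}\qquad
T_u\phi_b=\tr\rho_{\Pi_b}(\Frob_u)\,\phi_b$$
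for almost all split $u$. Apply the operator $P(T_{u_1},\dots,T_{u_s})$, whose
norm is at most $1$. We find
$$\Big\|P\big(\tr r(\gamma_1),\dots,\tr r(\gamma_s)\big)\phi
-\sum_bP\big(\tr\rho_{\Pi_b}(\gamma_1),\dots,\tr\rho_{\Pi_b}(\gamma_s)\big)
\phi_b\Big\|\leq\varepsilon$$
whenever the $\gamma_i$ are Frobenius elements at split places $u_i$ outside a
finite set. The split places of $K$ have density one, so these elements are
dense in $G_K$ by Chebotarev's theorem. The sum being finite, the left-hand
side is continuous in $(\gamma_1,\dots,\gamma_s)$, and the inequality also
holds for $\gamma_i=g_i$. Since $\Phi(\rho_{\Pi_b})=0$ for all $b$, it then
reads $|\Phi(r)|\leq\varepsilon$. As $\varepsilon$ is arbitrary, this
contradicts $\Phi(r)\neq0$.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{special}}

Take $\mu$ and $\nu$ as in Theorem~\ref{transfer}(iii). Let $\psi$ and $\psi'$
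be the $p$-adic characters of $G_K$ attached to $\mu|\cdot|^{-1/2}$ and
$\nu|\cdot|^{-n/2}$. Then $\psi^\bot=\psi\omega$ and
$\psi'^\bot=\psi'\omega^n$, so
$$r=\rho_\Pi\psi\oplus\psi'$$
occurs in $\U(n+1)$. As $n+1$ is odd, $r$ is good by Proposition~\ref{limit}.

Suppose that a factor $\rho_1$ of $\rho_\Pi$ has sign $-1$. Then $\rho_1\psi$
satisfies \eqref{dual} for $\chi=\omega^n$ with the same antisymmetric matrix.
It has multiplicity one in $\rho_\Pi\psi$, and it differs from $\psi'$ because
its dimension is even. So $r$ is not good, a contradiction. \qed

\subsection{Removal of (H2) and of the parity condition}\label{allweights}

Let $\Pi$ be polarized of rank $n$ and satisfy (H1b). The case $n=1$ is
trivial, so let $n\geq2$. For every special $\Pi'$ of rank $n$, the sign of
$\rho_{\Pi'}$ is $+1$: this is automatic for $n$ odd, and is
Theorem~\ref{special} for $n$ even. By Theorem~\ref{transfer}(ii), $\rho_\Pi$
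occurs in $\U(n)$, so it is good by Proposition~\ref{limit}. Its factors all
have multiplicity one, and Theorem~\ref{main} follows under (H1a) and (H1b).

\subsection{Removal of (H1a) and (H1b)}\label{removal}

Finally, let $K/F$ and $\Pi$ be arbitrary. Let $S$ be the set of finite places
of $F$ that divide $p$ or above which $K/F$ or $\Pi$ ramifies. Apply
Lemma~\ref{bc} with $\ell=2$, taking for $E_v$ a completion of $K$ above $v$.
Every place of $F'$ above $S$ splits in $K'$, and $[F':\Q]$ is even. So $K'/F'$
and the base change $\Pi'$ satisfy (H1a) and (H1b).

Let $\rho_1$ be an irreducible factor of $\rho_\Pi$ satisfying \eqref{dual}
with a matrix $A$. Since $\rho_\Pi(G_{K'})=\rho_\Pi(G_K)$, its restriction to
$G_{K'}$ is an irreducible factor of $\rho_{\Pi'}$. As $F'$ is totally real, we
have $c\in G_{F'}$, and this restriction satisfies \eqref{dual} with the same
$A$. By \S\ref{allweights}, $A$ is symmetric. This proves
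Theorem~\ref{main}. \qed

\end{document}
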